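\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title[Cusp conditions and the HK theorem for non-local potentials]
{Cusp conditions for\\ periodic many-body Pauli operators\\
and the Hohenberg-Kohn theorem\\ for non-local potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N\ge3$ electrons with Coulomb repulsion on a three-dimensional
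torus, in the field of point nuclei and of analytic electromagnetic potentials.
We prove that the ground state one-body density matrix determines the local
potential up to a constant, and a compact non-local potential up to its action
on unoccupied orbitals. There is no genericity, non-degeneracy or smallness
assumption. The proof combines cusp conditions in all partial waves with a
unique continuation property from the complex null cone.
\end{abstract}
\maketitle

The Hohenberg-Kohn theorem~\cite{HK} says that the external potential of a
system of electrons can be read off its ground state density. Its proof has two
halves. The variational principle shows that two potentials giving the same
density have a common ground state. Unique continuation then shows that they
differ by a constant~\cite{Lieb}. For the singular potentials of physics,
magnetic fields included, the second half was established by
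Garrigue~\cite{GarI,GarII}.

In 1975, Gilbert~\cite{Gilbert} extended the first half to non-local
potentials, replacing the density by the one-body density matrix $\gamma$. This
founded Reduced Density Matrix Functional Theory. The second half amounts to
finding the one-body operators which have the ground state as an eigenvector.
Ordinary unique continuation does not answer this question, because one cannot
divide a non-local equation by the wavefunction.

Uniqueness of the potential is known at positive
temperature~\cite{BCG,GR,GarIII}. At zero temperature it fails for
non-interacting particles and for two electrons, and the potential can always be
modified on $\ker\gamma$. Giesbertz~\cite{Giesbertz} proposed that for Coulomb
systems of three or more electrons, the only other ambiguities come from
symmetries. His argument assumes that certain cancellations between Slater
determinants do not occur. Garrigue~\cite{GarIII} lists uniqueness for the
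Coulomb interaction as an open problem. The closest rigorous result is
Friesecke's theorem that $\gamma$ has infinite rank~\cite{Friesecke}.

We prove the second half for periodic Coulomb systems. The unknown potential is
the sum of a real function in $L^2$ and of a compact self-adjoint operator. This
class contains nuclear potentials, pseudopotentials and exchange operators. For
$N\ge3$, we show that the only ambiguities are the two unavoidable ones, namely
constants and operators living on $\ker\gamma$. The result holds for every
lattice and every configuration of nuclei, for degenerate and mixed ground
states, and in the presence of a fixed magnetic field.

The idea is the following. A further ambiguity would produce, after integrating
out all the electrons but two, a non-zero two-body function of finite rank. Such
a function is analytic, so it has no cusp. The cusp conditions then force it to
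vanish on the complex cone $(x_1-x_2)^2=0$. A reflection argument shows that
this requires a non-constant rational function to be periodic, which is
impossible. The use of the Coulomb singularity against finite expansions goes
back to~\cite{Friesecke}, and the reflection argument is modeled on Webster's
work in several complex variables~\cite{Webster}. We need no bound on the order
to which the wavefunction vanishes when electrons meet, which is what allows us
to treat every state.

Two related questions are not settled here. We do not treat isolated molecules
in $\R^3$, and we do not decide whether $\ker\gamma$ is trivial, see~\cite{GvL}
on this subject.

\section{Main results}

Let $\T$ be the quotient of $\R^3$ by a lattice, and let $\h=L^2(\T,\C^2)$. We
denote by $w$ the periodic Coulomb potential. It is even, real-analytic away
from $0$, and $w(x)-|x|^{-1}$ is real-analytic near $0$. Let $\cZ\subset\T$ be a
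finite set, the nuclei. We assume that $v:\T\setminus\cZ\to\R$ is real-analytic
with $|v|\le C/\operatorname{dist}(\cdot,\cZ)$ near $\cZ$, and that
$A,B:\T\to\R^3$ are real-analytic. The Pauli operator
\begin{equation*}
H^N=\sum_{j=1}^Nh_j+\sum_{1\le i<j\le N}w(x_i-x_j),\qquad
h=(-i\nabla+A)^2+\sigma\cdot B+v,
\end{equation*}
acts on $\bigwedge^N\h$. It is self-adjoint on $H^2$ and has compact resolvent.
Throughout, $N\ge3$ and $\Psi$ is a normalized eigenfunction, $H^N\Psi=E\Psi$.

For $\Phi\in\h^{\otimes k}$ we write $\ps{\Phi,\Psi}$ for the scalar product in
the last $k$ variables, which is a function of the others. The one-body density
matrix is defined by $\ps{f,\gamma_\Psi f}=N\|\ps{f,\Psi}\|^2$, and by linearity
for mixed states. By a \emph{natural orbital} we mean an eigenfunction of
$\gamma_\Psi$ with non-zero eigenvalue. Natural orbitals are in $H^2$ and are
real-analytic outside $\cZ$, see Lemma~A in the Appendix. The dot denotes the
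complex bilinear product, and $\nu\in\C^3$ is called \emph{null} if
$\nu\cdot\nu=0$.

\subsection{Cusp conditions for contracted wavefunctions}

We begin with the analytic tool. Near a simple collision of two electrons, each
partial wave of $\Psi$ has a cusp proportional to its leading
coefficient~\cite{Kato,PBB}, see also~\cite{FHHS}. If there is no cusp, all
these coefficients vanish. The next theorem says that this remains true when a
third electron is integrated out, although it then runs through the triple
collision.

\begin{theorem}[Cusp conditions]\label{cusp}
Let $\cB\subset\T\setminus\cZ$ be an open ball. Let $f\in H^2(\T,\C^2)$ be
smooth in $\cB$, and let $\phi_4,\dots,\phi_N\in C^\infty(\T,\C^2)$ vanish in
$\cB$. If
\[
\omega=\ps{f\otimes\phi_4\otimes\dots\otimes\phi_N,\Psi}
\]
is smooth in $\cB\times\cB$, then for every $y\in\cB$,
\begin{equation}\label{null}
\bigl(\nu\cdot(\nabla_1-\nabla_2)\bigr)^l\omega(y,y)=0
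\quad\text{for all $l\ge0$ and all null $\nu$.}
\end{equation}
\end{theorem}

For $N=3$ there is no $\phi_j$. The proof is in Section~\ref{seccusp}.

\subsection{Unique continuation properties}

For an analytic function, \eqref{null} means vanishing on the complex cone
$(x_1-x_2)\cdot(x_1-x_2)=0$. This cone is a set of uniqueness for periodic
kernels of finite rank.

\begin{theorem}[Unique continuation from the null cone]\label{ucp}
Let $\Omega$ be the complement in $\T$ of finitely many disjoint embedded closed
balls. Let $a,b:\Omega\to\C^m$ be real-analytic. If
$\omega(x_1,x_2)=a(x_1)\cdot b(x_2)$ satisfies \eqref{null} for all
$y\in\Omega$, then $\omega=0$ in $\Omega\times\Omega$.
\end{theorem}

This is false in $\R^3$, where $|x_1-x_2|^2e^{-|x_1|^2-|x_2|^2}$ is a
counterexample, and it is the reason for our boundary conditions. The two
theorems imply that every natural orbital appears in $\Psi$ together with $N-1$
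orbitals of arbitrarily high index. This strengthens, on the torus, the infinite
rank property of~\cite{Friesecke}.

\begin{corollary}[No orbital is tied to finitely many others]\label{slice}
For every natural orbital $f$ and every orthogonal projector $P$ of finite rank
on $\h$,
\[
(1-P)^{\otimes(N-1)}\ps{f,\Psi}\neq0 .
\]
\end{corollary}

Both statements are proved in Section~\ref{secucp}.

\subsection{Hohenberg-Kohn theorems for non-local potentials}

We consider one-body perturbations
\begin{equation}\label{class}
K=u+G,\qquad u\in L^2(\T,\R),\quad G=G^*\text{ compact on }\h .
\end{equation}
The operator $G$ may depend on spin. Any Hermitian kernel with
$|G(x,y)|\le k(x-y)$ and $k\in L^1(\T)$ is allowed. We write
$H^N(K)=H^N+\sum_jK_j$, which is also self-adjoint on $H^2$.

\subsubsection{Uniqueness of the potential}
The next statement, proved in Section~\ref{secrigid}, concerns all
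eigenfunctions and not only ground states.

\begin{theorem}[One-body operators having $\Psi$ as an eigenvector]\label{rigid}
Let $K$ be as in \eqref{class}. Then $\Psi$ is an eigenvector of $\sum_jK_j$ if
and only if $u$ is constant and $G\gamma_\Psi=0$.
\end{theorem}

Our main result follows. A mixed ground state is a non-negative operator of
trace one whose range lies in the lowest eigenspace.

\begin{theorem}[Hohenberg-Kohn for non-local potentials]\label{hk}
Let $N\ge3$ and let $K$ be as in \eqref{class}. If $H^N$ and $H^N(K)$ have
ground states, pure or mixed, with the same one-body density matrix $\gamma$,
then $u$ is constant and $G\gamma=0$.
\end{theorem}

\begin{proof}
We use the variational argument of~\cite{HK,Gilbert}. Let $\Gamma,\Gamma'$ be
the two states and $E_0,E_0'$ their energies. Then
\[
E_0'\le\Tr H^N(K)\Gamma=E_0+\Tr K\gamma,\qquad
E_0\le\Tr H^N\Gamma'=E_0'-\Tr K\gamma .
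\]
Both are therefore equalities, so every normalized $\Psi$ in the range of
$\Gamma$ is a ground state of both operators. Hence
$\sum_jK_j\Psi=(E_0'-E_0)\Psi$. We apply Theorem~\ref{rigid} and recall that
$\gamma$ is a convex combination of such $\gamma_\Psi$.
\end{proof}

\subsubsection{Cases of ill-posedness}
The following known examples~\cite{Giesbertz,GarIII} show that the conclusion
cannot be improved and that the main assumptions are needed. If $G\ge0$ and
$G\gamma=0$, the state remains a ground state after adding $G$. Non-zero
operators of this kind exist, for instance, for fully spin-polarized states. If
$w$ is replaced by $0$ and the ground state is a Slater determinant, it remains
one after adding $G=-\gamma$. Finally, Theorem~\ref{rigid} fails for $N=2$. Any
two-electron state can be written $\sum_kc_k\,f_k\wedge g_k$ with orthonormal
orbitals and $c_1\ne0$~\cite{LS}, and it is annihilated by $G_1+G_2$ for
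$G=|f_1\rangle\langle f_1|-|g_1\rangle\langle g_1|$.

\subsubsection{Linear response}
We also obtain, within the class \eqref{class}, the description of the kernel of
the static response function proposed in~\cite{Giesbertz}.

\begin{corollary}[Kernel of the response function]
Assume that $\Psi$ is a non-degenerate ground state. For small $s$, let
$\gamma(s)$ be the ground state density matrix of $H^N(sK)$. Then $\gamma'(0)=0$
if and only if $u$ is constant and $G\gamma_\Psi=0$.
\end{corollary}

\begin{proof}
Let $\Xi$ be the component of $\sum_jK_j\Psi$ orthogonal to $\Psi$. The
derivative of the ground state is $-(H^N-E)^{-1}\Xi$, and
$\Tr K\gamma'(0)=-2\ps{\Xi,(H^N-E)^{-1}\Xi}$. So $\gamma'(0)=0$ if and only if
$\Xi=0$, and Theorem~\ref{rigid} applies.
\end{proof}

\section{Proof of the cusp conditions}\label{seccusp}

\subsection{A centrifugal barrier estimate}

We write points of $\C^k\times\R^d$ as $(\eta,t)$, with $k\ge1$, and let the
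circle act by $\eta\mapsto e^{i\theta}\eta$. Every function splits into Fourier
modes $n\in\mathbb Z$ for this action. We denote by $\Pi_j$ the projector onto
the modes $|n|\ge j$, so that $\Pi_0=1$. It commutes with $\Delta$ and with
multiplication by invariant functions. Let $\Omega'\Subset\Omega$ be bounded
open sets, stable under $\eta\mapsto z\eta$ for $|z|\le1$.

\begin{lemma}\label{barrier}
Let $\cK$ be a Hilbert space and let $\psi\in H^1(\Omega,\cK)$ solve weakly
\[
(-\Delta+W)\psi=b\cdot\nabla\psi+V\psi .
\]
Assume that $W$ is real, invariant, and that $|W|\le\ep(-\Delta)+C_\ep$ as forms
for all $\ep>0$. Let $V$, $m$ and the components of $b$ take values in the
bounded operators on $\cK$, and be bounded together with their
$\eta$-derivatives up to order $l$. Then
\begin{equation}\label{eqbarrier}
\bigl\||\eta|^{-l-\frac12}\Pi_l(m\psi)\bigr\|_{L^2(\Omega')}
\le C\|\psi\|_{L^2(\Omega)},
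\end{equation}
where $C$ depends only on $l$, $\Omega$, $\Omega'$, the $C_\ep$ and these
bounds.
\end{lemma}

\begin{proof}
Normalize $\|\psi\|_{L^2(\Omega)}=1$. We show by induction on $j\le l$ that
\begin{equation}\label{ind}
\bigl\||\eta|^{-j-\frac12}\Pi_j\psi\bigr\|
+\bigl\||\eta|^{-j+\frac12}\nabla\Pi_j\psi\bigr\|\le C
\end{equation}
on each compact subset of $\Omega$. For $j=0$ this follows from Caccioppoli's
inequality and from
$\int|\varphi|^2/|\eta|\le2\|\varphi\|\,\|\nabla\varphi\|$.

Let $j\ge1$ and $\psi_j=\Pi_j\psi$. Then $(-\Delta+W)\psi_j=F$ with
$F=\Pi_j(b\cdot\nabla\psi+V\psi)$. We expand $b$ and $V$ in $(\eta,\bar\eta)$ up
to degree $j-2$, with remainder $O(|\eta|^{j-1})$. A monomial of degree $q$
shifts the modes by at most $q$, and a Cartesian derivative shifts them by at
most one. In the terms of degree $q$ we may thus replace $\psi$ by
$\Pi_{j-q-1}\psi$. We use \eqref{ind} at rank $j-q-1$ for these terms and at
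rank $0$ for the remainder. This gives $\||\eta|^{-j+3/2}F\|\le C$ locally.

We now use an Agmon estimate~\cite{Agmon}. Set $\alpha=j-\frac12$ and
$g=\chi\,(|\eta|^2+\delta^2)^{-\alpha/2}$, where $\chi$ is an invariant cutoff.
Testing the equation with $g^2\psi_j$ gives
\[
\|\nabla(g\psi_j)\|^2+\int W|g\psi_j|^2
=\bigl\||\nabla g|\psi_j\bigr\|^2+\operatorname{Re}\ps{g\psi_j,gF}.
\]
Let $Z=\|\nabla(g\psi_j)\|$. Since
$|\partial_\theta\varphi|\le|\eta||\nabla\varphi|$ and $g\psi_j$ has only modes
$|n|\ge j$, we have $\||\eta|^{-1}g\psi_j\|\le Z/j$. Moreover
$|\nabla g|\le\alpha g/|\eta|+C|\eta|^{-\alpha}$, and
$\||\eta|^{-\alpha}\psi_j\|\le C$ locally by \eqref{ind} at rank $j-1$. Hence
\[
(1-\ep)Z^2\le\Bigl(\frac\alpha jZ+C\Bigr)^2+CZ+C\,C_\ep .
\]
As $\alpha<j$, this bounds $Z$ uniformly in $\delta$. Letting $\delta\to0$
proves \eqref{ind}.

Finally we expand $m$ up to degree $l-1$, with remainder $O(|\eta|^l)$. In the
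term of degree $q$ of $\Pi_l(m\psi)$ we may replace $\psi$ by $\Pi_{l-q}\psi$,
and \eqref{eqbarrier} follows from \eqref{ind}.
\end{proof}

\subsection{Proof of Theorem~\ref{cusp}}

We write $x_1=y+r$ and $x_2=y-r$. If $\Phi\in\h^{\otimes(N-2)}$ is in $H^2$,
contracting Schr\"odinger's equation with $\Phi$ gives
\begin{equation}\label{contr}
\bigl(h_1+h_2+w(x_1-x_2)-E\bigr)\ps{\Phi,\Psi}=-\ps{M,\Psi},
\end{equation}
where
\[
M=H^{N-2}\Phi+\sum_{j\ge3}\bigl(w(x_1-x_j)+w(x_2-x_j)\bigr)\Phi .
\]
We take $\Phi=f\otimes\phi_4\otimes\dots\otimes\phi_N$, and we fix $l$ and a
null $\nu\ne0$. After rotating the axes and rescaling $\nu$, we have
$\nu=(1,i,0)$. We let the circle rotate $r$ around the third axis, with
$y,x_3,\dots,x_N$ fixed, and $\Pi_j$ refers to this action.

Let $a\in\cB$ and let $\delta\le1$ be such that $B_{20\delta}(a)\Subset\cB$. For
$\vartheta\in C_c^\infty(B_\delta(a))$ and $|r|<\delta/4$, we set
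\[
\omega_\vartheta(r)=\int\vartheta(y)\,\omega\,dy,\qquad
S(r)=\int\vartheta(y)\,\ps{M,\Psi}\,dy .
\]
We claim that
\begin{equation}\label{claim}
[S]:=\bigl\||r|^{-l-\frac12}\Pi_lS\bigr\|_{L^2(|r|<\delta/4)}<\infty .
\end{equation}
This implies the theorem. Indeed, $[\,\cdot\,]$ is finite on smooth functions,
because $\Pi_l$ kills polynomials of degree less than $l$. By \eqref{contr},
$\omega_\vartheta/(2|r|)+S$ is smooth, so $[\omega_\vartheta/|r|]<\infty$. Now
$\Pi_l\omega_\vartheta=p_l+O(|r|^{l+1})$, where $p_l$ is a homogeneous
polynomial of degree $l$. Since $|r|^{-3}$ is not integrable, $p_l=0$. The
coefficient of $(r_1-ir_2)^l$ in $p_l$ is a non-zero multiple of
$(\nu\cdot\nabla_r)^l\omega_\vartheta(0)$. As $\vartheta$ and $a$ are arbitrary,
we obtain \eqref{null}.

To prove \eqref{claim}, let $\zeta=x_3-y$, $c=(x_1+x_2+x_3)/3$ and
$X'=(x_4,\dots,x_N)$. Up to constant factors, $(r,\zeta,c,X')$ are orthonormal
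coordinates. We split $S=S_{\rm far}+\sum_RS_R$. Here $S_{\rm far}$ is the part
of the integral where $|\zeta|\ge\delta$, and $S_R$ is the part where
$R/2\le|\zeta|<R$, for $R=\delta,\delta/2,\delta/4,\dots$ Spin indices are
omitted.

\subsubsection*{The third electron is far}
In $S_{\rm far}$, the points $x_3,\dots,x_N$ stay away from $x_1$ and $x_2$. The
function $\vartheta\overline M$ is a finite sum of products of a smooth function
by an $L^2$ function of $(x_3,X')$. We apply Lemma~\ref{barrier} to $\Psi$ on
finitely many open sets, with $\eta=r_1+ir_2$. The potential $W$ consists of
$|x_1-x_2|^{-1}$ and of the terms $v(x_j)$ and $w(x_i-x_j)$ with $i,j\ge3$. All
other coefficients are smooth. The Cauchy-Schwarz inequality then gives
$[S_{\rm far}]<\infty$.

\subsubsection*{Rotating three electrons}
For $|\zeta|<3\delta$, the function $\vartheta\overline M$ is a finite sum of
products $U\,m\,g$. Here $m$ is smooth with bounded derivatives, $g$ is an $L^2$
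function of $X'$ supported where $x_4,\dots,x_N\notin\cB$, and
\[
U\in\bigl\{1,\ |\zeta-r|^{-1},\ |\zeta+r|^{-1}\bigr\}.
\]
It is enough to treat one such product. Let $\Theta_\theta$ rotate $r$ and
$\zeta$ together around the third axis, with $c$ and $X'$ fixed, and let
$\widetilde\Pi_j$ be the projectors for this second action. The functions $U$
and $|x_1-x_2|^{-1}$ are invariant under $\Theta_\theta$. We can therefore apply
Lemma~\ref{barrier} with $k=2$, putting all Coulomb singularities in $W$. For
$0\le j\le l$, we get
\begin{equation}\label{triple}
\bigl\|(|r|+|\zeta|)^{-j-\frac12}\widetilde\Pi_j(m\Psi)\bigr\|
+\bigl\|(|r|+|\zeta|)^{-j-\frac12}\widetilde\Pi_j\Psi\bigr\|\le C
\end{equation}
on the set where $|r|<\delta$, $|\zeta|<3\delta$, $|c-a|<3\delta$ and
$x_4,\dots,x_N\notin B_{15\delta}(a)$. The integration in $\zeta$ is rotation
invariant, so
\begin{equation}\label{proj}
\Pi_lS_R=\int g\,U\,\widetilde\Pi_l(m\Psi)
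=\int g\,\Pi_l\widetilde\Pi_l(Um\Psi),
\end{equation}
the integrals being over $c$, $X'$ and $R/2\le|\zeta|<R$.

We have $\|U\|_{L^2(|\zeta|<R)}\le CR^{1/2}$ for all $r$. If $|r|\ge R/10$, then
$|r|+|\zeta|\le C|r|$. The first formula in \eqref{proj}, the Cauchy-Schwarz
inequality and \eqref{triple} give
\begin{equation}\label{inner}
\bigl\||r|^{-l-\frac12}\Pi_lS_R\bigr\|_{L^2(R/10\le|r|<\delta/4)}\le CR^{1/2}.
\end{equation}

\subsubsection*{Combining the two rotations}
It remains to treat $|r|<R/10$. Let $\cK=L^2(S^1,\C^{2^N})$, and let $\Lambda$
be the operator on $\cK$ which multiplies $e^{in\theta}$ by $R^{-\min(|n|,l)}$.
Define the $\cK$-valued function
\[
\psi(X)=\Lambda\bigl(\theta\mapsto\Psi(\Theta_\theta X)\bigr)
\quad\text{on}\quad D_R=\{|r|<R/5,\ R/3<|\zeta|<2R\},
\]
with $c$ and $X'$ as in \eqref{triple}. By that estimate,
\begin{equation}\label{normpsi}
\|\psi\|_{L^2(D_R)}^2
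\le C\sum_{j=0}^lR^{-2j}\|\widetilde\Pi_j\Psi\|^2_{L^2(D_R)}\le CR .
\end{equation}

For a smooth function $F$, let $F^\sharp(X)$ be the operator
$\Lambda F(\Theta_\theta X)\Lambda^{-1}$ on $\cK$. We observe that $F^\sharp$
and its derivatives $(R\partial_r)^\beta F^\sharp$ are bounded on $D_R$,
uniformly in $R$. To see it, expand $F$ in $(r,\zeta)$ up to degree $l-1$. The
term of degree $q$ is $O(R^q)$ and shifts the modes by at most $q$, so the
conjugation costs at most $CR^{-q}$. The remainder is $O(R^l)$, and
$\|\Lambda\|\|\Lambda^{-1}\|\le R^{-l}$. These facts persist after applying
$(R\partial_r)^\beta$.

Now divide all coordinates by $R$. Then $\psi$ solves an equation as in
Lemma~\ref{barrier} for the rotation of $r$ alone, with bounds independent of
$R$. Let us check this for each term.
\begin{itemize}
\item The term $|x_1-x_2|^{-1}$ and the scalar potentials depending only on $X'$
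go in $W$. Their form bounds are uniform, by Hardy's inequality.
\item The terms $|\zeta\pm r|^{-1}$ are smooth on the rescaled domain and go in
$V$.
\item A smooth potential $F$ becomes $R^2F^\sharp$.
\item A smooth first order coefficient $b$ becomes
$R\,\Lambda\Theta_\theta^{-1}b(\Theta_\theta X)\Lambda^{-1}$. The matrix
$\Theta_\theta^{-1}$ shifts the modes by at most one, and the factor $R$ pays
for this.
\end{itemize}
We apply the lemma with the multiplier $RUm^\sharp$, on the product of a fixed
domain in $(r,\zeta)/R$ by unit cubes in $(c,X')/R$, and we sum the squares over
the cubes. On the left side we keep only the modes $|n|\ge l$ in $\theta$, on
which $\Lambda=R^{-l}$. In the original variables, \eqref{normpsi} gives
\[
R^{l+\frac12}\cdot R\cdot R^{-l}\,
\bigl\||r|^{-l-\frac12}\Pi_l\widetilde\Pi_l(Um\Psi)\bigr\|\le CR^{1/2},
\]
the norm being taken over $|r|<R/10$ and over the domain of integration in
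\eqref{proj}. This norm is thus at most $CR^{-1}$. The Cauchy-Schwarz inequality
in the second formula of \eqref{proj} brings a factor $CR^{3/2}$. Together with
\eqref{inner} we find $[S_R]\le CR^{1/2}$, which is summable over dyadic $R$.
This proves \eqref{claim}. \qed

\section{Proofs of the unique continuation properties}\label{secucp}

\subsection{Proof of Theorem~\ref{ucp}}

Suppose that $\omega\neq0$. After decreasing $m$, we can assume that the
components of $b$ are linearly independent. We view $a$ and $b$ as periodic
functions on the lift $\widetilde\Omega\subset\R^3$ of $\Omega$, which is
connected. By \eqref{null}, the local holomorphic extension of $\omega$ vanishes
at $(y+t\nu,y-t\nu)$ for small $t\in\C$, first for real $y$ and then for complex
$y$. Hence $a(x)\cdot b(x+t\nu)=0$ for small $t$. In other words, $a(x)$
annihilates
\[
\cS(x)=\operatorname{span}\bigl\{(\nu\cdot\nabla)^lb(x):\ l\ge0,\
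\nu\text{ null}\bigr\}\subset\C^m .
\]
Let $s$ be the maximal dimension of $\cS(x)$. There are operators
$D_1,\dots,D_s$ of the form $(\nu\cdot\nabla)^l$ such that
\[
\beta=D_1b\wedge\dots\wedge D_sb
\]
is not identically zero. This map is periodic and real-analytic. Where it does
not vanish, it gives the Pl\"ucker coordinates of $\cS(x)$. Since $a$ and
$\beta$ are both non-zero at some point, $s<m$. We will show that $\cS(x)$
depends rationally on $x$. The cones play the role of the Segre varieties
in~\cite{Webster}.

Choose a ball $O\subset\C^3$ centered in $\widetilde\Omega$, in which $b$ is
holomorphic and a component $\beta_0$ of $\beta$ does not vanish. For $x\in O$
we define $\cS(x)$ by the same formula. It has dimension $s$, since the minors
of size $s+1$ vanish by analyticity. The punctured cone
\[
C_x=\{y\in O\setminus\{x\}:\ (y-x)\cdot(y-x)=0\}
\]
is a complex surface. As $O$ is convex, $C_x$ is connected and
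$\cS(x)=\operatorname{span}b(C_x)$. The components $L_1,L_2,L_3$ of
$(y-x)\times\nabla_y$ span the tangent plane of $C_x$ at each point. A
holomorphic function thus vanishes on $C_x$ if and only if it vanishes at one
given point of $C_x$ together with all its iterated $L_i$-derivatives. Therefore
\begin{equation}\label{reflect}
\cS(x)=\operatorname{span}\bigl\{(L_{i_1}\cdots L_{i_n}b)(y):\ n\ge0\bigr\}
\qquad\text{for every }y\in C_x .
\end{equation}
For fixed $y$, the vectors on the right are \emph{polynomials} in $x$.

Take any complex line with null direction which meets $O$, and fix a point
$y\in O$ on it. Then \eqref{reflect} holds for all other points $x\in O$ of the
line. Choose $s$ of the vectors in \eqref{reflect} which are independent at one
such $x$. They form a basis of $\cS(x)$ at all these points but finitely many.
Hence the holomorphic map $\beta/\beta_0$ is rational along the line.

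The space $\C^3$ has a basis of null vectors. In the corresponding coordinates,
$\beta/\beta_0$ is rational in each variable separately. By the theorem of
Weierstrass and Hurwitz, a holomorphic function on a polydisc with this property
is rational~\cite[Chapter~IX]{BM}. By analytic continuation, $\beta/\beta_0$
agrees with a rational map on a dense open subset of $\widetilde\Omega$. This
rational map is periodic under the lattice, hence constant.

So $\cS(x)$ is a fixed proper subspace of $\C^m$ on a dense open set. It
contains $b(x)$, which contradicts the independence of the components of $b$.
\qed

\subsection{Proof of Corollary~\ref{slice}}

Let $Q=1-P$, and let $F\ne0$ be the contraction of $\Psi$ with $f$ in the third
variable. It is an antisymmetric function of $x_1,x_2,x_4,\dots,x_N$. Suppose
that $Q^{\otimes(N-1)}F=0$. Let $n\in\{0,\dots,N-3\}$ be the smallest integer
such that applying $Q$ to $n+2$ variables kills $F$. Then
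\[
F'=Q_4\cdots Q_{n+3}F\neq0,\qquad Q_1Q_2F'=0,
\]
with $F'=F$ if $n=0$. We want to test the variables $x_4,\dots,x_N$ against
functions with small supports, without losing these two properties.

Let $(g_i)$ be an orthonormal basis of the range of $P$. For any $\delta>0$, the
smooth functions supported in a ball of radius $\delta$ span a dense subspace of
$\h$. So there are smooth $\chi_j$ with $\ps{g_i,\chi_j}=\delta_{ij}$, supported
in a union of at most $\operatorname{rank}P$ such balls. We enclose these balls
and $\cZ$ in a finite union $Z_0$ of disjoint closed balls of radius
$O(\delta)$. For $\delta$ small, $F'$ does not vanish identically on
$\{x_1,x_2\notin Z_0\}$.

The operator $J=1-\sum_i|\chi_i\rangle\langle g_i|$ satisfies $QJ=J$ and $JQ=Q$.
Thus the function
\[
F''=J_4^*\cdots J_{n+3}^*F=J_4^*\cdots J_{n+3}^*F'
\]
satisfies $Q_1Q_2F''=0$ and $Q_4\cdots Q_{n+3}F''=F'$. In particular $F''$ does
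not vanish identically on $\{x_1,x_2\notin Z_0\}$. Pick a point
$(a_1,a_2,a_4,\dots,a_N)$ of its essential support, with distinct coordinates
outside $\partial Z_0$ and with $a_1,a_2\notin Z_0$. For $j\ge4$, choose a small
closed ball around $a_j$, contained in $Z_0$ or disjoint from it. We take these
balls pairwise disjoint and not containing $a_1,a_2$. Let $\Omega$ be the
complement of $Z_0$ and of these balls.

There are smooth functions $\phi_j^0$, supported in these balls, such that
$\omega=\ps{\phi_4^0\otimes\dots\otimes\phi_N^0,F''}$ does not vanish
identically in $\Omega\times\Omega$. We have
\[
\omega=\ps{f\otimes\phi_4\otimes\dots\otimes\phi_N,\Psi},
\]
where $\phi_j=J\phi_j^0$ for $j\le n+3$ and $\phi_j=\phi_j^0$ otherwise. All the
$\phi_j$ are smooth and vanish in $\Omega$. Since $Q_1Q_2\omega=0$, we can write
$\omega=\sum_{i=1}^m\alpha_i\otimes\beta_i$ with two linearly independent
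families in $\h$.

These factors are real-analytic in $\Omega$. Indeed, let $a\in\Omega$. The
$\beta_i$ stay independent on the complement of a small ball around $a$. Hence
$\alpha_i$ is the contraction of $\omega$ with a function vanishing near $a$. It
is therefore a contraction of $\Psi$ with $N-1$ functions which are analytic
near $a$, and Lemma~A applies. The same holds for $\beta_i$.

By Theorem~\ref{cusp}, $\omega$ satisfies \eqref{null} in $\Omega$.
Theorem~\ref{ucp}, applied to each spin component, gives $\omega=0$ in
$\Omega\times\Omega$. This is a contradiction. \qed

\section{Proof of Theorem~\ref{rigid}}\label{secrigid}

Let $\h_\Psi$ be the closure of the range of $\gamma_\Psi$, so that
$\Psi\in\h_\Psi^{\otimes N}$. If $G\gamma_\Psi=0$ then $G_j\Psi=0$ for all $j$,
which gives one implication. We now assume that $\sum_jK_j\Psi=\lambda\Psi$.
Steps 2 to 4 deal with $u$ and are not needed when $u=0$.

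\subsection*{Step 1. A common basis of eigenfunctions.}

The operator $K$ is self-adjoint on the domain of $u$, which contains $H^2$. We
have $(e^{itK})^{\otimes N}\Psi=e^{it\lambda}\Psi$, so $e^{itK}$ commutes with
$\gamma_\Psi$. The eigenspaces of $\gamma_\Psi$ for non-zero eigenvalues have
finite dimension. Hence $\h_\Psi$ has an orthonormal basis $(f_i)$ of natural
orbitals such that $Kf_i=\kappa_if_i$.

\subsection*{Step 2. The leading coefficient of $\Psi$ on the collision set.}

Let $D=\{x_1=x_2\}\subset\T^N$ and
$\|F\|_{X,\rho}^2=\rho^{-3N}\int_{B_\rho(X)}|F|^2$. We show that there is an
integer $\ell\ge0$ such that
\begin{equation}\label{lead}
\|\Psi-Y_X(\cdot-X)\|_{X,\rho}\le C\rho^{\ell+\frac12}
\qquad\text{for all $X\in D$ and small $\rho$},
\end{equation}
where the $Y_X$ are homogeneous harmonic polynomials of degree $\ell$, not all
zero. Such expansions are classical~\cite{Bers,CF}. What matters here is that
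$C$ is uniform, including at multiple collisions.

Assume that $\|\Psi\|_{X,\rho}\le C\rho^{j-1/2}$ uniformly on $D$, for some
$j\in\mathbb Z$. This is true for $j=-2N$. By the equation, and by Hardy's and
Caccioppoli's inequalities,
\[
\|\Delta\Psi\|_{X,\rho}\le C\rho^{-1}\|\Psi\|_{X,3\rho}\le C\rho^{j-\frac32}.
\]
Let $\rho_k=2^{-k}$, and let $\Psi_k$ be harmonic in $B_{\rho_k}(X)$ with the
same boundary values as $\Psi$. Then $\|\Psi-\Psi_k\|_{X,\rho_k}$ and
$\|\Psi_{k+1}-\Psi_k\|_{X,\rho_{k+1}}$ are $O(\rho_k^{j+1/2})$. The Taylor
coefficients of $\Psi_{k+1}-\Psi_k$ of degree $q\le j$ are
$O(\rho_k^{j+1/2-q})$. Its part of degree larger than $j$ has a norm
$\|\cdot\|_{X,\rho_n}$ at most $C\rho_k^{j+1/2}(\rho_n/\rho_k)^{j+1}$ for $n>k$.
Summing over $k$, we obtain \eqref{lead} with $\ell=j$ and with a harmonic
polynomial $Y_X$ of degree at most $j$. It is homogeneous of degree $j$ by our
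assumption, and zero if $j<0$.

If all the $Y_X$ vanish, we start again with $j+1$. This process stops. Indeed,
by~\cite{GarII}, an $H^2_{\rm loc}$ solution of the many-body Pauli equation
which vanishes to infinite order at a point is zero, provided that
$A\in L^q_{\rm loc}$ with $q>6$ and
$v,w,B,\operatorname{div}A\in L^p_{\rm loc}$ with $p>2$. This applies to the
lift of $\Psi$ to $\R^{3N}$, and \eqref{lead} is proved.

Comparing \eqref{lead} at $X$ and at $X'=X+\rho e\in D$, with $|e|=1$, gives
$Y_X-Y_{X'}(\cdot-e)=O(\rho^{1/2})$ as polynomials. The terms of top degree show
that $X\mapsto Y_X$ is $\frac12$-H\"older continuous. Letting $\rho\to0$ then
shows that $Y_X$ is invariant under translations along $D$, so it depends only
on $r=(x_1-x_2)/2$. We write it $Y(y,r,x_3,\dots,x_N)$, and we use the
coordinates $(y,r)$ for $\Psi$ as well. Covering $D$ by balls, we get
\begin{equation}\label{L2lead}
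\bigl\|\rho^{-\ell}\Psi(y,\rho r,\cdot)-Y(y,r,\cdot)\bigr\|_{L^2(|r|<4)}
\le C\rho^{1/2},
\end{equation}
where the norm is global in all the variables other than $r$.

\subsection*{Step 3. The cusp of a contraction.}

By \eqref{L2lead}, $Y$ belongs to $\h_\Psi^{\otimes(N-2)}$ in its last
variables. So there is $\Phi=f_{i_3}\otimes\dots\otimes f_{i_N}$ such that
$p=\ps{\Phi,Y}\neq0$. The function $T=\ps{\Phi,\Psi}$ is antisymmetric, belongs
to $H^2$, and satisfies
\begin{equation}\label{eqT}
(K_1+K_2)T=\mu T,\qquad\mu=\lambda-\kappa_{i_3}-\dots-\kappa_{i_N}.
\end{equation}

Fix $a\notin\cZ$. We use Lemma~A with vector fields which, near $a$, form a
basis of the affine fields. It shows that near $(a,a)$, $T$ remains in $L^2$
under any product of the operators $\partial_{y_i}$ and $r_i\partial_{r_j}$, and
that $t\mapsto T(\cdot+t,\cdot)$ extends holomorphically. Consider
\[
T_\rho(y,r)=\rho^{-\ell}T(y,\rho r),\qquad y\text{ near }a,\quad 1<|r|<4 .
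\]
All its Sobolev norms, and the $L^2$ norms of its complex translates in $y$, are
$O(\rho^{-\ell-3/2})$. On the other hand $T_\rho-T_{\rho/2}=O(\rho^{1/2})$ in
$L^2$ by \eqref{L2lead}. By interpolation, this difference is $O(\rho^{1/3})$ in
every $C^k$. By the two-constants theorem, its translates are $O(\rho^{1/4})$ in
$L^2$ for $t$ in a smaller complex ball independent of $\rho$. We sum over
dyadic $\rho$ and obtain two facts.

First, $p$ is real-analytic in $y$ on the connected set $\T\setminus\cZ$. Hence
$p(a,\cdot)\neq0$ for almost every $a$. Second, $T=p+O_*(\ell+\frac13)$ near
$(a,a)$, where $O_*(s)$ stands for a function $F$ such that
$|\partial_y^\alpha\partial_r^\beta F|\le C_{\alpha\beta}|r|^{s-|\beta|}$ for
all $\alpha,\beta$.

We insert this in \eqref{contr}. The left side is $O_*(\ell-2)$. By Hardy's
inequality, the right side is bounded by $C\|\Psi(x_1,x_2,\cdot)\|_{L^2}$, whose
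quadratic mean over $|r|<\rho$ is $O(\rho^\ell)$. By interpolation again, both
sides are $O_*(\ell-\frac23)$. A differential operator with smooth coefficients
and of order at most one in $r$ maps $T$ to a smooth function plus
$O_*(\ell-\frac23)$. This applies to the magnetic terms and to
$\Delta_1-\Delta_2=\nabla_r\cdot\nabla_y$. Near $(a,a)$, we are left with
\begin{equation}\label{cuspT}
2\Delta_2T=\frac{p(y,r)}{|x_1-x_2|}+\text{smooth}+O_*\bigl(\ell-\tfrac23\bigr).
\end{equation}

\subsection*{Step 4. Proof that $u$ is constant.}

Let $a\notin\cZ$ be an $L^2$-Lebesgue point of $u$ with $p(a,\cdot)\neq0$. Fix
an integer $n$ with $2n\ge\ell+4$. Take $e=\Delta^ne_0$ and $e'=\Delta^ne_0'$,
with real $e_0,e_0'\in C_c^\infty(B_1(0))$. We set
$e_\ep=\ep^{-3/2}e((\cdot-a)/\ep)$, define $e'_\ep$ likewise, and let
\[
F_\ep(x_1)=\int T(x_1,x_2)\,e_\ep(x_2)\,dx_2 .
\]
We integrate by parts and use \eqref{cuspT}. On its singular terms we move one
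Laplacian if $|x_1-a|\le2\ep$, and all $n$ of them otherwise. For some fixed
$\delta>0$, this gives
\[
|F_\ep(x_1)|\le C\ep^{\ell+\frac52}
\Bigl(1+\frac{|x_1-a|}\ep\Bigr)^{\ell+1-2n}\qquad\text{if }|x_1-a|\le\delta .
\]
For $|x_1-a|>\delta$ and $x_2$ close to $a$, we have $\Delta_2^nT\in L^2$. This
follows from Lemma~A with fields constant near $a$ and supported in
$B_\delta(a)$. That region contributes $O(\ep^{2n})$ to the norm of $F_\ep$, and
therefore
\begin{equation}\label{upper}
\|F_\ep\|_{L^2}\le C\ep^{\ell+4}.
\end{equation}
By antisymmetry, the same bound holds for the contraction with $e'_\ep$ in the
first variable. Let $I_\ep=\int F_\ep e'_\ep\in\C^2\otimes\C^2$. By
\eqref{cuspT},
\[
\lim_{\ep\to0}\frac{I_\ep}{\ep^{\ell+4}}
=\frac12\iint\frac{p\bigl(a,(\xi_1-\xi_2)/2\bigr)}{|\xi_1-\xi_2|}\,
\Delta^ne_0'(\xi_1)\,\Delta^{n-1}e_0(\xi_2)\,d\xi_1\,d\xi_2 .
\]
We choose $e_0,e_0'$ so that this limit is non-zero. If that were impossible,
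$p(a,\xi)/|\xi|$ would be polyharmonic near $0$ as a distribution, hence smooth,
which it is not.

For $s\in\C^2$, the functions $e_\ep s$ tend weakly to zero. As $G$ is compact
and $a$ is a Lebesgue point, $\|(K-u(a))e_\ep s\|\to0$, and the same holds for
$e'_\ep$. We test \eqref{eqT} against $e'_\ep s'\otimes e_\ep s$ and use
\eqref{upper}. This yields
\[
\bigl(2u(a)-\mu\bigr)I_\ep=o(\ep^{\ell+4}).
\]
Thus $u(a)=\mu/2$ for almost every $a$.

\subsection*{Step 5. Proof that $G\gamma_\Psi=0$.}

After subtracting a constant we have $K=G$. Suppose that $\kappa_i\ne\lambda$
for some $i$. The function $F=\ps{f_i,\Psi}\in\h_\Psi^{\otimes(N-1)}$ satisfies
\[
\sum_{j=1}^{N-1}G_jF=(\lambda-\kappa_i)F .
\]
Let $P$ be the projector onto the span of those $f_k$ for which
$|\kappa_k|\ge|\lambda-\kappa_i|/N$. It has finite rank because $G$ is compact.
A sum of $N-1$ of the remaining eigenvalues has modulus less than
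$|\lambda-\kappa_i|$. Hence $(1-P)^{\otimes(N-1)}F=0$, which contradicts
Corollary~\ref{slice}.

So $G=\lambda$ on $\h_\Psi$. The eigenvalue equation becomes $N\lambda=\lambda$,
hence $\lambda=0$ and $G\gamma_\Psi=0$. \qed

\section*{Appendix}

We derive the analyticity properties used above from Hunziker's distortion
method~\cite{Hunziker}, which Jecko~\cite{Jecko} applied to electronic
densities. Let $a\notin\cZ$, and let $\xi_1,\dots,\xi_n$ be smooth real vector
fields supported in a ball $\cB$ centered at $a$. For small $t\in\R^n$, set
\[
\varphi_t(x)=x+\sum_it_i\xi_i(x),\qquad
\cU_tg=(\det D\varphi_t)^{1/2}\,g\circ\varphi_t .
\]
The operator $\cU_t$ is unitary on $\h$, and it fixes the functions vanishing in
$\cB$.

\begin{lemmaA}
$i)$ Natural orbitals belong to $H^2$ and are real-analytic in
$\T\setminus\cZ$.

$ii)$ Let $g_{k+1},\dots,g_N\in\h$ be real-analytic near $a$, and let
$T=\ps{g_{k+1}\otimes\dots\otimes g_N,\Psi}$. If $\cB$ is small enough, then
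$t\mapsto\cU_t^{\otimes k}T$ extends to an $L^2$-valued holomorphic function
near $0\in\C^n$. In particular, if $k=1$ then $T$ is real-analytic near $a$.
\end{lemmaA}

\begin{proof}
We first note that if $\cU_tg$ extends holomorphically for fields equal to the
coordinate vectors near $a$, then Cauchy's estimates give
$\|\partial^\alpha g\|_{L^2}\le C^{|\alpha|+1}\alpha!$ near $a$. So $g$ is
real-analytic there. Conversely, if $g$ is real-analytic near $\overline\cB$,
the formula for $\cU_tg$ extends to small complex $t$.

For complex $t$, the vector $\varphi_t(x)-\varphi_t(y)$ differs from $x-y$ by at
most $C|t|\operatorname{dist}(x,y)$. Hence $w(\varphi_t(x)-\varphi_t(y))$ is
holomorphic for small $t$ and is bounded by $C/\operatorname{dist}(x,y)$. The
other potentials are analytic near $\overline\cB$. Therefore
$\cU_t^{\otimes N}H^N(\cU_t^{\otimes N})^*$ extends to a holomorphic family of
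operators from $H^2$ to $L^2$. Let $\pi$ be the projector onto $\ker(H^N-E)$. By
the Riesz formula, $\pi_t=\cU_t^{\otimes N}\pi(\cU_t^{\otimes N})^*$ extends
holomorphically.

If $\cB$ is small, $\pi\mathbf 1_{(\T\setminus\cB)^N}\pi$ is invertible on the
finite-dimensional range of $\pi$. So $\Psi=\pi\Xi$ for some $\Xi$ supported in
$(\T\setminus\cB)^N$, and $\Psi_t=\cU_t^{\otimes N}\Psi=\pi_t\Xi$ extends
holomorphically. Statement $ii)$ follows from
\[
\cU_t^{\otimes k}T
=\ps{\cU_{\bar t}\,g_{k+1}\otimes\dots\otimes\cU_{\bar t}\,g_N,\Psi_t}.
\]

Next, $\cU_t\gamma_\Psi\cU_t^*$ extends holomorphically, as $N$ times the
partial trace of $|\Psi_t\rangle\langle\Psi_{\bar t}|$. A non-zero eigenvalue of
$\gamma_\Psi$ is isolated and has finite multiplicity. The argument just given
for $\pi$ applies to its projector, with a smaller $\cB$. It shows that $\cU_tf$
extends holomorphically for each eigenfunction $f$, so $f$ is real-analytic near
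$a$. Finally $f$ is a multiple of $\ps{\ps{f,\Psi},\Psi}$, hence it belongs to
$H^2$.
\end{proof}

\end{document}
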